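\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tK}{\widetilde{K}}

\begin{document}

\title[Hopf actions on quantum planes]
{Finite dimensional Hopf actions on quantum planes\\
with arbitrary homological determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
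Chan, Kirkman, Walton and Zhang classified the finite dimensional Hopf
algebras that act on a quantum plane with trivial homological determinant.
We remove the condition on the determinant for all semisimple Hopf algebras,
and more generally for every action whose degree one module is either
non-simple or isomorphic to its double dual. We deduce a
Shephard--Todd--Chevalley theorem for all semisimple Hopf actions on quantum
planes. An example shows that the one case left out does occur.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The base field $k$ is algebraically closed and has characteristic zero. A
\emph{quantum plane} is an Artin--Schelter (AS) regular algebra of global
dimension two generated in degree one, that is, one of
\[
k_q[u,v]=k\langle u,v\rangle/(vu-quv),\qquad
k_J[u,v]=k\langle u,v\rangle/(vu-uv-u^2).
\]
Chan, Kirkman, Walton and Zhang \cite[Theorem 0.4]{CKWZ} determined the finite
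dimensional Hopf algebras acting on these algebras with trivial homological
determinant. These play the role of the finite subgroups of $SL_2(k)$. In
\cite[Question 8.3]{CKWZ} they asked for the counterparts of the finite
subgroups of $GL_2(k)$, and for criteria for the invariant rings to be AS
regular or AS Gorenstein. We answer both questions for all semisimple Hopf
algebras, and we carry the classification through for a large class of
non-semisimple ones.

The first hypothesis below is always in force.

\begin{hypothesis}\label{hyp1}
$H$ is a finite dimensional Hopf algebra acting inner faithfully on a quantum
plane $R$ and preserving its grading. We put $U=R_1$ and $K=H^*$.
\end{hypothesis}

\begin{hypothesis}\label{hyp2}
If the $H$-module $U$ is simple, then $U\cong U^{**}$.
\end{hypothesis}

Hypothesis \ref{hyp2} holds if $H$ is semisimple, if $H$ is quasitriangular, or
if the homological determinant is trivial or merely central in $K$
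[Lemma \ref{S2}]. So it covers every action in \cite[Theorem 0.4]{CKWZ}. Two
actions on $R$ are identified if an isomorphism of Hopf algebras carries one to
the other.

\medskip
\noindent\emph{Notation.} Put $\tau_q=\diag(q,1)$ and
$\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Scalars are
identified with scalar matrices, and $\tau^{[m]}$ is obtained from a matrix
$\tau$ by raising each entry to the $m$-th power. For a finite group
$\Gamma\le PGL_2(k)$, let $\hG$ be its preimage in $GL_2(k)$. The \emph{degree}
of a rational character $\chi$ of $\hG$ is defined by
$\chi(\lambda)=\lambda^{\deg\chi}$ for $\lambda\in k^\times$.

Let $\xi$ be a root of unity of order $m\ge2$, and let either $\tau=\tau_q$, or
$m=2$ and $\tau=\sigma$. A \emph{$(\tau,\xi)$-datum} is a triple
$(\Gamma,\chi,j)$, with $0\le j<m$, such that
\begin{itemize}
\item conjugation by $\tau^{[m]}$ preserves $\Gamma$ and fixes $\chi$;
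\item $n:=2j+m\deg\chi$ is positive, and $\diag(1,\xi)^j\tau^n$ is a scalar.
\end{itemize}
The last condition means $q^n=\xi^j$ for $\tau_q$, and $j=0$ for $\sigma$.
Finally, a set of roots of unity is \emph{admissible} if it is one of
\[
\begin{array}{ll}
\{\eta\},\ \eta\ne1; & \{\eta,\eta^{-1}\},\ \ord\eta\ge3;\\
\{\eta,-1\},\ \ord\eta\in\{3,4,6,8,10\};\qquad &
\{\eta,\eta^{-2}\},\ \ord\eta\in\{5,6,7,8\};\\
\{-1,\sqrt{-1},-\sqrt{-1}\}.&
\end{array}
\]

\begin{theorem}[Theorems \ref{thmA}, \ref{thmB}, \ref{thmC}]\label{main}
Up to a change of basis of $U$, the actions satisfying Hypothesis \ref{hyp2}
are exactly those in Table 1. More precisely:
\begin{enumerate}
\item[(a)] The actions of semisimple Hopf algebras on a given $R$ are in
bijection with the finite subgroups $G\le GL_2(k)$ in {\rm(a0)--(a3)}. As an
algebra, $H\cong kG$.
\item[(b)] The actions with $H$ non-semisimple and $U$ non-simple are those in
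{\rm(b)}. Here $K$ is an arbitrary lifting of the bosonized Nichols algebra
$\cB(V_\Omega)\#kF$ defined in Section \ref{ssB}.
\item[(c)] The actions with $H$ non-semisimple and $U\cong U^{**}$ simple are
those in {\rm(c1)--(c4)}. Here $K$ is given by generators and relations in
Theorem \ref{thmC}, and for fixed $(\tau,\xi)$ different parameters give
different actions.
\end{enumerate}
\end{theorem}

\begin{center}\small
\begin{tabular}{|l|l|p{5.9cm}|l|}
\hline
& $R$ & Parameters & $\dim H$\\
\hline\hline
(a0) & $k_J[u,v]$ & $G$ scalar & $|G|$\\
(a1) & $k_q[u,v]$ & $G$ diagonal & $|G|$\\
(a2) & $k_q[u,v]$ & $G$ not diagonal, normalized by $\tau_q$, $q\in G$ & $|G|$\\
(a3) & $k_q[u,v]$ & $G$ monomial but not diagonal, $\tau_q^2\in G$,
$q\notin G$ & $|G|$\\
\hline
(b) & $k_q[u,v]$ & $F=\langle a,d\rangle$ finite abelian; $\Omega$ a set of
characters $\omega$ of $F$ with $\omega(a)=q^{-1}$, such that
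$\{\omega(ad^{-1})\}_{\omega\in\Omega}$ is admissible
& $|F|\dim\cB(V_\Omega)$\\
\hline
(c1) & $k_q[u,v]$ & a $(\tau_q,\xi)$-datum & $nm^3|\Gamma|$\\
(c2) & $k_{-1}[u,v]$ & a $(\sigma,-1)$-datum & $8n|\Gamma|$\\
(c3) & $k_q[u,v]$ & $q^2=-1$; a $(\tau_q,-1)$-datum with $\Gamma=1$;
$\lambda\in k^\times$ & $4n$\\
(c4) & $k_{-1}[u,v]$ & a $(\sigma,-1)$-datum with $\Gamma=1$; $\lambda^2=-1$
& $4n$\\
\hline
\end{tabular}

\smallskip
Table 1: The actions in Theorem \ref{main}
\end{center}
\medskip

We do not classify the actions for which $U$ is simple and
$U\not\cong U^{**}$. Such actions exist, even on $k[u,v]$
[Example \ref{ex72}].

We turn to invariant rings. In case (a), put $m=1$ and let $n$ be the number of
scalars in $G$. In case (c), put $i_0=m/\gcd(m,j)$ and let $G\le\hG$ be the
kernel of $\chi^{i_0}\det^{i_0j/m}$. In both cases $G$ is a finite group,
which we let act on $ku^m\oplus kv^m$.

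\begin{theorem}[Section \ref{secInv}]\label{inv}
Consider an action in Theorem {\rm\ref{main}(a)} or {\rm(c)}.
\begin{enumerate}
\item[(a)] Unless it is of type {\rm(a3)} with $n$ odd, $R^H$ is a Zhang twist
of $k[u^m,v^m]^G$, possibly after rescaling degrees. So $R^H$ is AS regular if
and only if $G$ is generated by reflections, and AS Gorenstein if and only if
$k[u^m,v^m]^G$ is Gorenstein.
\item[(b)] In type {\rm(a3)} with $n$ odd, $R^H$ is never AS regular. It is AS
Gorenstein if and only if $\diag(\zeta,1)\in G$ for a primitive $n$-th root of
unity $\zeta$.
\end{enumerate}
\end{theorem}

Parts of Table 1 were known. Quantum subgroups of $SL_q(2)$, which account for
trivial determinant, are studied in \cite{St,Mu,BN,CKWZ} and recently in
\cite{GV}. For general determinant, the closest results known to us are the
following. Bichon, Neshveyev and Yamashita \cite{BNY1},
\cite[Theorem 3.9]{BNY2} use graded twisting to describe the quantum subgroups
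of $GL_{q^{-1},q}(2)$ that contain the scalars $\langle q\rangle$. This gives
the part of (a) in which $q\in G$. Crawford \cite{Cr} treats commutative $H$;
see also \cite{BR}. Garc\'ia \cite{Ga} classifies the quotients of
$\cO_{\alpha,\beta}(GL_N)$ when $\alpha^{-1}\beta$ has odd order $\ell\ge3$ and
$\alpha^\ell=\beta^\ell=1$. This corresponds to (c1) with $m$ odd and $q^m=1$,
and to part of (b) with $|\Omega|=1$. The braidings in (b) of types $B_2$ and
$G_2$, at orders $5$ and $7$, also arise in the work of Etingof and Walton on
actions on fields \cite{EW}. Regular invariant rings are determined for groups
in \cite{KKZ2}, and examples for Hopf algebras are given in \cite{KKZ1,FKMW}.
Theorem \ref{main} needs no assumption on scalars or on the orders of the
parameters. It also sharpens the known answer for trivial determinant
[Remark \ref{sharp}].

Section \ref{secBack} recalls Zhang twists and the quantum $GL_2$ of Dipper and
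Donkin. In Section \ref{secDet} we show that, outside case (b), $K$ is a
quotient of a twist of this quantum group. Section \ref{secGr} reduces the
description of such quotients to degree zero. Theorem \ref{main} is proved in
Sections \ref{secSS} and \ref{secNSS}, and Theorem \ref{inv} in Section
\ref{secInv}. Section \ref{secQ} concerns the remaining case.

\section{Background material}\label{secBack}

We use the following standard facts \cite{Mo}. A finite dimensional Hopf
algebra $K$ has antipode $S$ of finite order (Radford). It is semisimple if and
only if $K^*$ is, if and only if $S^2=\mathrm{id}$ (Larson--Radford). If
$K'\subseteq K$ is a Hopf subalgebra, then every $(K,K')$-Hopf module is free
over $K'$ (Nichols--Zoeller). A nonzero Hopf ideal of a pointed Hopf algebra
contains a nonzero skew-primitive element \cite[5.3.1, 5.4.1]{Mo}.

\subsection{Zhang twists}
If $\theta$ is a graded automorphism of a $\mathbb Z$-graded algebra, the
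\emph{Zhang twist} is the same vector space with the product
$f*g=f\,\theta^{\deg f}(g)$. For noetherian connected graded algebras, twisting
preserves AS regularity and the AS Gorenstein property \cite{Zh}.

Let $P=k[u,v]$ and $(u_1,u_2)=(u,v)$, and let $\tau\in GL_2(k)$ act by
$\tau(u_j)=\sum_iu_i\tau_{ij}$. Put
$E_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that
$\tau E_0\tau^t=(\det\tau)E_0$. The twist $P^\tau$ has the single relation
$\sum E_{ij}u_iu_j=0$, where $E=\tau E_0$. It therefore depends only on the
class of $\tau$ in $PGL_2(k)$. We have $P^{\tau_q}=k_q[u,v]$ and
$P^\sigma=k\langle u,v\rangle/(u^2-v^2)\cong k_{-1}[u,v]$, while a unipotent
$\tau\neq1$ gives $k_J[u,v]$. So we may always write $R=P^\tau$.

By a \emph{graded Hopf algebra} we mean a Hopf algebra with an algebra grading
$\cA=\bigoplus_{i\in\mathbb Z}\cA_i$ by nonzero \emph{subcoalgebras}. Then
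$S(\cA_i)\subseteq\cA_{-i}$, and the antipode axiom gives
$1\in\cA_i\cA_{-i}$. Thus $\cA$ is strongly graded, and every graded ideal $J$
equals $J_0\cA$. The twist of $\cA$ by a graded Hopf automorphism $\theta$ is a
graded Hopf algebra with the same coproduct and with antipode $\theta^{-i}S$ on
$\cA_i$; see \cite{AST,BNY1}. In particular, twisting does not change $S^2$.

\subsection{The quantum group of Dipper and Donkin}\label{ssDD}
Let $\xi$ be a root of unity of order $m\ge1$, and put $T=\diag(1,\xi)$. Let
$M$ be the algebra generated by the entries of
$X=(x_{ij})=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with
relations
\[
ba=ab,\quad dc=cd,\quad ca=\xi ac,\quad db=\xi bd,\quad cb=\xi bc,\quad
da-cb=ad-bc=:D.
\]
Equivalently, $XE_0X^t=DE_0$ and $X^tE_0^{-1}TX=DE_0^{-1}T$. By \cite{DD}, $M$
is a domain with the ordered monomials in $a,b,c,d$ as a basis, and
$A=M[D^{-1}]$ is a graded Hopf algebra with $\deg x_{ij}=1$ and
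$\Delta(x_{ij})=\sum_lx_{il}\otimes x_{lj}$. The element $D$ is grouplike, and
\[
DXD^{-1}=S^2(X)=T^{-1}XT.
\]
The algebra $P$ is an $A$-comodule algebra via
$\rho(u_j)=\sum_iu_i\otimes x_{ij}$. For $m=1$ we have $A=\cO(GL_2)$. The next
lemma recalls the quantum Frobenius map.

\begin{lemma}\label{frob}
The elements $x_{ij}^m$ and $D^{-m}$ generate a central Hopf subalgebra
$L\cong\cO(GL_2)$, with coordinates $x_{ij}^m$ and determinant $D^m$. The
ordered monomials with all exponents less than $m$ form a basis of $A$ over $L$.
\end{lemma}

\begin{proof}
Centrality and the formula $\Delta(x_{ij}^m)=\sum_lx_{il}^m\otimes x_{lj}^m$
follow from the relations and the quantum binomial theorem. After inverting $a$
we have $d=a^{-1}D+a^{-1}bc$. The two summands commute up to $\xi$, and
$a^{-1}b$ commutes with $c$. Hence $a^md^m=D^m+b^mc^m$. The rest follows from
the monomial basis of $M$.
\end{proof}

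Thus $L_0=\cO(PGL_2)$. For a finite group $\Gamma\le PGL_2(k)$, let
$I_\Gamma\subset L_0$ be its ideal and put $A_\Gamma=A/I_\Gamma A$. By Lemma
\ref{frob}, $A_\Gamma$ is free over its central Hopf subalgebra $\cO(\hG)$, and
\begin{equation}\label{dimA}\tag{E1.1}
\dim(A_\Gamma)_i=m^3|\Gamma|\qquad\text{for all }i.
\end{equation}

Suppose that $\tau$ commutes with $T$ in $PGL_2(k)$. For $m=1$ this is no
condition. For $m\ge2$, after rescaling $\tau$ and $v$, it means that
$\tau=\tau_q$, or that $m=2$ and $\tau=\sigma$; we always make this
normalization. Then $\theta(X)=\tau^{-1}X\tau$, $\theta(D)=D$ defines a graded
Hopf automorphism of $A$, which acts on $L$ as conjugation by $\tau^{[m]}$.
Write $A^\tau$ for the twist of $A$ by $\theta$. Since
$\rho\tau=(\tau\otimes\theta)\rho$, the same linear map $\rho$ makes $P^\tau$
an $A^\tau$-comodule algebra. Twisting the quadratic relations of $M$ shows
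that $A^\tau$ is generated by the $x_{ij}$ and $D^{\pm1}$ subject to
\begin{equation}\label{rel}\tag{E1.2}
XEX^t=DE,\qquad X^tE'X=DE',\qquad\text{where }E=\tau E_0,\ E'=E_0^{-1}T\tau.
\end{equation}
So $A^\tau$ belongs to the family of Hopf algebras introduced in \cite{Mr}.
When computing in $A^\tau$ and its graded quotients, we write $*$ for the
twisted product and use juxtaposition for the product of $A$.

\section{Hopf actions with arbitrary homological determinant}\label{secDet}

Let $R=P^\tau$. Write the coaction of $K$ as
$\rho(u_j)=\sum_iu_i\otimes x_{ij}$, and again put
$X=(x_{ij})=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. As $K$
is finite dimensional, inner faithfulness means that the $x_{ij}$ generate $K$
as an algebra. They are linearly independent if and only if $U$ is simple. The
relation of $R$ spans a subcomodule of $U\otimes U$, so
\begin{equation}\label{XEX}\tag{E2.1}
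XEX^t=DE
\end{equation}
for a grouplike $D\in K$. Up to inversion, $D$ is the homological determinant
\cite[Theorem 2.1]{CKWZ}. The formula below is a case of the antipode formula
of \cite{CWZ}.

\begin{lemma}\label{S2}
We have $S^2(X)=D\,\tau^2X\tau^{-2}D^{-1}$. If $D$ is central in $K$, or if the
squared antipode of $H$ is inner, then $U\cong U^{**}$.
\end{lemma}

\begin{proof}
By \eqref{XEX}, $S(X)=X^{-1}=EX^tE^{-1}D^{-1}$. Applying $S$ again gives
$S^2(X)=D(EE^{-t})X(EE^{-t})^{-1}D^{-1}$, and $EE^{-t}=-\tau^2/\det\tau$. The
comodule $U^{**}$ has matrix $S^2(X)$, and as an $H$-module it is $U$ twisted
by the squared antipode of $H$. The last assertion follows.
\end{proof}

Every finite dimensional Hopf quotient of $A^\tau$ coacts inner faithfully on
$R$, and distinct quotients give distinct actions. Here is a converse. For
self-dual $U$, compare \cite[Theorem 1.5]{St}.

\begin{proposition}\label{quot}
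\begin{enumerate}
\item[(a)] If $H$ is semisimple, then $K$ is a quotient of $A^\tau$ with
$\xi=1$.
\item[(b)] If $H$ is non-semisimple and $U\cong U^{**}$ is simple, then, after
a change of basis of $U$, $K$ is a quotient of $A^\tau$ for some $\xi\ne1$.
\end{enumerate}
In both cases the quotient map sends $X$ to $X$.
\end{proposition}

\begin{proof}
In both cases $S^2(X)=T^{-1}XT$ for some $T\in GL_2(k)$. In (a) we take $T=1$.
In (b) the $x_{ij}$ are linearly independent and $S^2\ne\mathrm{id}$ has finite
order. So we may assume that $T=\diag(1,\xi)$ for a root of unity $\xi\neq1$.
Applying $S^2$ to \eqref{XEX} gives $X(TET^t)X^t=D\,TET^t$. Since $EX^t$ is
invertible over $K$, the matrix $TET^tE^{-1}$ commutes with $X$, and hence is a
scalar. It equals $(\det T)\,T\tau T^{-1}\tau^{-1}$. Thus $T$ and $\tau$
commute in $PGL_2(k)$, and $A^\tau$ is defined.

In both cases put $N=T\tau^2$. By Lemma \ref{S2}, $D^{-1}X=NXN^{-1}D^{-1}$.
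Substituting this in $S(X)X=1$ gives $X^tE^{-1}NX=DE^{-1}N$. Now
$E^{-1}N=E_0^{-1}\tau^{-1}T\tau^2$ is a scalar multiple of $E'$, so the
relations \eqref{rel} hold in $K$.
\end{proof}

\section{Finite dimensional quotients of graded Hopf algebras}\label{secGr}

A finite dimensional quotient of $A^\tau$ need not be a twist of a quotient of
$A$. The next result gets around this. It is an analogue of the universal
grading of \cite{GN}, and it does not require semisimplicity.

\begin{proposition}\label{graded}
Let $\cA$ be a graded Hopf algebra. Its finite dimensional Hopf quotients $K$
are in bijection with the pairs $(J,z)$, where $J$ is a graded Hopf ideal such
that $\tK=\cA/J$ has $\dim\tK_0<\infty$, and $z\in\tK$ is a central grouplike
element of degree $n>0$. The bijection is given by $K=\tK/(z-1)$. Each $\tK_i$
embeds in $K$, the algebra $K$ is strongly $\mathbb Z/n$-graded, and
$\dim K=n\dim\tK_0$.
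\end{proposition}

\begin{proof}
Given $\pi:\cA\twoheadrightarrow K$, put $K_i=\pi(\cA_i)$. Let $J$ be the
kernel of the Hopf algebra map $\cA\to K\otimes k[t^{\pm1}]$ sending
$x\in\cA_i$ to $\pi(x)\otimes t^i$. Then $\tK=\bigoplus K_i\otimes t^i$.

A subcoalgebra of $K$ that is stable under left multiplication by $K_0$ is free
over $K_0$, by Nichols--Zoeller. This applies to $K_i$ and to $K_i\cap K_j$.
Since $\tK$ is strongly graded, $K_i$ is an invertible $K_0$-bimodule. So
$\dim\End_{K_0}(K_i)=\dim K_0$, and $K_i$ has rank one. Therefore either
$K_i\cap K_j=0$ or $K_i=K_j$, and the latter holds exactly when $K_{i-j}=K_0$.

A simple subcoalgebra of a sum of subcoalgebras lies in one of the summands.
Hence the sum of the distinct $K_i$ is direct. It follows that
$\{i:K_i=K_0\}=n\mathbb Z$ with $n>0$, and that $K=\bigoplus_{0\le i<n}K_i$.
The element $z=1\otimes t^n$ lies in $\tK$, it is central and grouplike, and
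$\tK/(z-1)=K$.

Conversely, given $(J,z)$, multiplication by $z$ identifies $\tK_i$ with
$\tK_{i+n}$. So $\tK/(z-1)\cong\bigoplus_{0\le i<n}\tK_i$. This is finite
dimensional, because each $\tK_i$ is an invertible $\tK_0$-bimodule. The
construction above recovers $(J,z)$ from it.
\end{proof}

\begin{lemma}\label{Gamma}
Let $J$ be a graded Hopf ideal of $A^\tau$ with $\dim A_0/J_0<\infty$. Then
$J\cap L_0=I_\Gamma$ for a finite group $\Gamma$ normalized by $\tau^{[m]}$.
Conversely, for any such group, $I_\Gamma A$ is a graded Hopf ideal of
$A^\tau$, and the quotient is the twist $A_\Gamma^\tau$ of $A_\Gamma$.
\end{lemma}

\begin{proof}
The Hopf ideal $J\cap L_0$ of $\cO(PGL_2)$ has finite codimension, so it is
some $I_\Gamma$. For $f\in I_\Gamma$ and $x\in A_1$, the centrality of $L$ in
$A$ gives $\theta(f)*x=x*f\in J$. As $1\in A_1*A_{-1}$, we get $\theta(f)\in J$.
So $\theta$ preserves $I_\Gamma$. The converse holds because $I_\Gamma A$ is
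then a $\theta$-stable graded Hopf ideal of $A$.
\end{proof}

\section{Proof of Theorem \ref{main}: $H$ is semisimple}\label{secSS}

Let $G\le GL_2(k)$ be a finite group containing exactly $n$ scalars, and let
$\Gamma$ be its image in $PGL_2(k)$. Define a character $\chi$ of
$\hG=k^\times G$ by $\chi(\lambda g)=\lambda^n$. The map
$G\mapsto(\Gamma,\chi)$ is a bijection onto the pairs with $\deg\chi>0$, and
its inverse is $G=\ker\chi$.

\begin{theorem}\label{thmA}
The actions of semisimple Hopf algebras on $R=P^\tau$ are in bijection with the
groups $G$ in {\rm(a0)--(a3)}, by way of $K=\cO(\hG)^\tau/(\chi-1)$. There is an
algebra isomorphism $H\cong kG$ under which $U$ is the natural module.
\end{theorem}

\begin{proof}
By Proposition \ref{quot}(a), we must list the finite dimensional quotients of
$A^\tau$ for $m=1$. Here $A_0=L_0$, so by Lemma \ref{Gamma} the algebras $\tK$
of Proposition \ref{graded} are the $\cO(\hG)^\tau$ with $\Gamma$ normalized by
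$\tau$. Their grouplike elements are the characters of $\hG$. A character
$\chi$ of degree $n>0$ is central if and only if $\chi*X=X*\chi$, that is,
$\chi\,\tau^{-n}X\tau^n=\theta(\chi)X$. With $\psi=\theta(\chi)/\chi$ and
$G=\ker\chi$, this reads
\begin{equation}\label{cent}\tag{E4.1}
\tau^{-n}g\tau^n=\psi(g)\,g,\qquad\psi(g)=\chi(\tau^{-1}g\tau),
\qquad\text{for all }g\in G.
\end{equation}

The solutions with $\psi=1$ are the groups normalized by $\tau$ and centralized
by $\tau^n$. For unipotent $\tau\ne1$ these are the scalar groups, as in (a0).
For $\tau=\tau_q$, every diagonal group qualifies. A non-diagonal group is
centralized by $\tau^n$ exactly when $q^n=1$, that is, when $q\in G$. This
gives (a1) and (a2).

Suppose that $\psi\ne1$. Taking determinants in \eqref{cent} gives $\psi^2=1$,
so $\tau^n$ is conjugate to $-\tau^n$. Hence $\tau=\tau_q$ with $q^n=-1$. Now
\eqref{cent} says that $g$ is diagonal if $\psi(g)=1$, and antidiagonal if
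$\psi(g)=-1$. For antidiagonal $g$ we have $\tau^{-1}g\tau=q\tau^{-2}g$. Since
$\chi(q)=-1$, this matrix lies in $\hG$ and has $\chi$-value $-1$ exactly when
$\tau^2\in G$. So $G$ is as in (a3). Conversely, a group in (a3) contains
$\diag(q^2,1)$ and its conjugate $\diag(1,q^2)$. It therefore contains $q^2$
but not $q$, so $q^n=-1$. The same calculation shows that $\tau$ normalizes
$\Gamma$ and that \eqref{cent} holds.

Finally, both $K$ and $\cO(G)=\cO(\hG)/(\chi-1)$ are isomorphic as coalgebras
to $\bigoplus_{i=1}^n\cO(\hG)_i$, compatibly with $X$. So $H\cong kG$ as
algebras. In particular, all these $H$ are semisimple.
\end{proof}

\begin{example}
For $q^2=-1$, the monomial matrices with nonzero entries $\pm1$ form a group of
type (a3). Here $H$ is the $8$-dimensional Kac--Paljutkin algebra; compare
\cite{KKZ1}. For $q$ of order $5$, the icosahedral reflection group of order
$600$ contains $\tau_q$ in a suitable basis and is of type (a2). For $q$ of
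order greater than $5$, every $G$ is monomial. Indeed, in type (a2) the finite
group $\langle\Gamma,\tau_q\rangle\le PGL_2(k)$ is then cyclic or dihedral.
\end{example}

\section{Proof of Theorem \ref{main}: $H$ is non-semisimple}\label{secNSS}

\subsection{$U$ non-simple}\label{ssB}
Let $F$ be a finite abelian group generated by $a$ and $d$, and put
$g=ad^{-1}$. Let $\Omega$ be a nonempty set of characters $\omega$ of $F$ with
$\omega(a)=q^{-1}$ and $\omega(g)\ne1$. The values $\omega(g)$ are distinct,
because $a$ and $g$ generate $F$. Let $V_\Omega$ be the Yetter--Drinfeld module
over $F$ that is concentrated in degree $g$ and is the direct sum of the
characters in $\Omega$. Let $\cB(V_\Omega)$ be its Nichols algebra. A
\emph{lifting} of $\cB(V_\Omega)\#kF$ is a Hopf algebra whose coradical
filtration has this as its associated graded Hopf algebra. The liftings of
finite dimensional Nichols algebras of diagonal type are classified in
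\cite{AGI}. A lifting is generated by $F$ and by nonzero elements $y_\omega$,
for $\omega\in\Omega$, with
\begin{equation}\label{skew}\tag{E5.1}
\Delta(y_\omega)=y_\omega\otimes1+g\otimes y_\omega,\qquad
fy_\omega f^{-1}=\omega(f)y_\omega\quad(f\in F).
\end{equation}

\begin{lemma}\label{list}
$\cB(V_\Omega)$ is finite dimensional if and only if
$\{\omega(g):\omega\in\Omega\}$ is admissible.
\end{lemma}

\begin{proof}
The generalized Dynkin diagram has distinct vertex labels $\omega(g)$. The edge
between two vertices is labeled by the product of their labels, and is absent
if that product is $1$. By Heckenberger's classification, a diagram of rank
two, or a connected diagram of rank three, whose labels are roots of unity
other than $1$ gives a finite dimensional Nichols algebra exactly when it
appears in \cite[Tables 1 and 2]{He}.

In Table 1 of \cite{He}, the diagrams of our form are as follows. Row 1 gives
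$\{\eta,\eta^{-1}\}$. Rows 7, 3, 5, 12, 14 give $\{\eta,-1\}$ with $\eta$ of
order $3,4,6,8,10$ respectively. Rows 4, 6, 11, 12 give $\{\eta,\eta^{-2}\}$
with $\eta$ of order $5,6,7,8$ respectively. With three distinct labels at most
one edge is absent, so the diagram is connected. The only one of our form in
Table 2 is the first diagram of row 8 with parameter of order $4$, which gives
$\{-1,\pm\sqrt{-1}\}$. Since only one triple is possible, $|\Omega|\le3$. Rank
one is clear.
\end{proof}

\begin{theorem}\label{thmB}
Up to a change of basis, the actions with $H$ non-semisimple and $U$ non-simple
are exactly the following. We have $R=k_q[u,v]$, the Hopf algebra $K$ is a
lifting of $\cB(V_\Omega)\#kF$ with $\{\omega(g)\}_{\omega\in\Omega}$
admissible, and
\[
\rho(u)=u\otimes a,\qquad
\rho(v)=v\otimes d+u\otimes\sum_{\omega\in\Omega}y_\omega d.
\]
\end{theorem}

\begin{proof}
We begin as in \cite[Lemma 6.3]{CKWZ}. Choose the basis so that $c=0$. Then $a$
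and $d$ are grouplike and $\Delta(b)=a\otimes b+b\otimes d$. Put
$F=\langle a,d\rangle$. Since $K$ is not semisimple, $b\notin kF$. Also
$a\ne d$, because $K$ has no nonzero primitive element. The second row of
\eqref{XEX} reads
\[
E_{21}da+E_{22}db=E_{21}D,\qquad E_{22}d^2=E_{22}D.
\]
As $b\notin kF$, this forces $E_{22}=0$. Scale $E$ so that $E_{21}=1$ and
$E_{12}=-q$. Then \eqref{XEX} amounts to
\begin{equation}\label{tri}\tag{E5.2}
D=da=ad,\qquad a^{-1}ba=qb+E_{11}(d-a).
\end{equation}
If $q\ne1$, a substitution $v\mapsto v+\mu u$ makes $E_{11}=0$. If $q=1$, then
$E_{11}=0$ because $a$ has finite order. Hence $R=k_q[u,v]$.

Decompose $bd^{-1}=\sum y_\omega$ into eigenvectors for conjugation by the
abelian group $F$. The nonzero summands satisfy \eqref{skew} and have
$\omega(a)=q^{-1}$. Suppose that $\omega(g)=1$ for one of them. Then $y_\omega$
and $g$ generate a commutative, hence cosemisimple, Hopf algebra, and so
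$y_\omega\in k(1-g)$. This gives $\omega=1$ and $q=1$, and a substitution
$v\mapsto v+\mu u$ removes this summand. Let $\Omega$ index the remaining ones.

Filter $K$ by giving $F$ degree $0$ and each $y_\omega$ degree $1$. The
associated graded Hopf algebra is $\mathcal R\#kF$, where $\mathcal R$ is a
finite dimensional connected graded braided Hopf algebra generated by
$\mathcal R_1=V_\Omega$. Angiono's theorem on generation in degree one
\cite{An}, in its dual form, says that any such braided Hopf algebra over a
finite abelian group is a Nichols algebra. So $\mathcal R=\cB(V_\Omega)$, our
filtration is the coradical filtration, and Lemma \ref{list} applies.

Conversely, in any such lifting the element $b=\sum y_\omega d$ satisfies
\eqref{tri} with $E_{11}=0$, so the formulas define a coaction on $k_q[u,v]$.
Each $y_\omega$ lies in the span of the $F$-conjugates of $bd^{-1}$. So $a,b,d$
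generate $K$, and the coaction is inner faithful.
\end{proof}

For trivial determinant we have $ad=1$. Then $|\Omega|=1$, and we recover the
generalized Taft algebras of \cite{CKWZ}.

\subsection{$U$ simple: the case $\Gamma=1$}
From now on in this section, $m\ge2$. Put
$\bar A=A_{\{1\}}=A/(b^m,c^m,a^m-d^m)$ and $B=\bar A_0$. In $\bar A$ we have
$a^{2m}=D^m$, so we may set
\[
\beta=ba^{-1},\qquad\gamma=ca^{-1},\qquad\delta=Da^{-2}.
\]
Then $a$ commutes with $\beta$ and $\delta$, and
\begin{gather*}
\delta\beta=\xi\beta\delta,\quad\delta\gamma=\xi\gamma\delta,\quad
\beta\gamma=\gamma\beta,\quad\beta^m=\gamma^m=0,\quad\delta^m=1,\\
\gamma a=\xi a\gamma,\qquad d=(\delta+\beta\gamma)a.
\end{gather*}
By \eqref{dimA}, the elements $\delta^l\beta^i\gamma^ja^s$ with $0\le i,j,l<m$
and $s\in\mathbb Z$ form a basis of $\bar A$. In particular, $a,b,c,d$ are
linearly independent in $\bar A$. As in \cite[Theorem 8.1.1]{PW}, the coproduct
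induces an algebra map
\[
\phi:\bar A\to\bar A/(b)\otimes\bar A/(c).
\]
It sends $a,\beta,\gamma,\delta$ to $a\otimes a$, $1\otimes\beta$,
$\gamma\otimes1$, $\delta\otimes\delta$, so the basis shows that it is
injective.

\begin{lemma}\label{small}
\begin{enumerate}
\item[(a)] Let $I\ne0$ be a Hopf ideal of $B$ containing neither $\beta$ nor
$\gamma$. Then $m=2$ and $I=I_\lambda:=(\beta-\lambda\delta\gamma)$ for some
$\lambda\in k^\times$.
\item[(b)] Let $m=2$ and $\lambda\in k^\times$. Then $B/I_\lambda$ is
Sweedler's Hopf algebra. The ideal $I_\lambda$ is the degree zero part of a
graded Hopf ideal of $\bar A^\tau$ if and only if either $\tau=\tau_q$ with
$q^2=-1$, or $\tau=\sigma$ and $\lambda^2=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $m\ge3$. As $I$ is a coideal and $\phi$ is injective, $I$
has nonzero image in $B/(\gamma)$ or in $B/(\beta)$. We treat the first case;
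the second is the same with $\beta$ and $\gamma$ exchanged. The quotient
$B/(\gamma)$ is a Taft algebra, and each of its nonzero Hopf ideals contains
$\beta$. So $\beta+y\in I$ for some $y\in\gamma B$.

The ideal $I$ is stable under $S^2$ and under conjugation by $\delta$. These
multiply $\delta^l\beta^i\gamma^j$ by $\xi^{i-j}$ and $\xi^{i+j}$ respectively.
So we may assume that every monomial in $y$ has $j\ge1$ and
$i-j\equiv i+j\equiv1\pmod m$. Since $m\geq3$, this excludes $i=0$. Thus
$\beta+y\in\beta(1+\gamma B)$. The ideal $\gamma B$ is nilpotent, so
$\beta\in I$, a contradiction.

Now let $m=2$. Then $\delta$ is grouplike. From
$\Delta(a)=(1+\beta\otimes\gamma)(a\otimes a)$ we obtain
\[
\Delta(\beta)=1\otimes\beta+\beta\otimes\delta,\qquad
\Delta(\gamma)=\gamma\otimes1+\delta\otimes\gamma.
\]
So $B$ is the bosonization $\bigwedge(V)\#k\langle\delta\rangle$, where
$V=k\beta\oplus k\delta\gamma$. A nonzero Hopf ideal contains a nonzero element
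of $V\oplus k(1-\delta)$. Being $S^2$-stable, it meets $V$ or contains
$1-\delta$, and in the second case it contains $\beta$. Hence
$I\supseteq I_\lambda$ for some $\lambda\ne0$. The quotient $B/I_\lambda$ is
Sweedler's algebra, whose nonzero Hopf ideals contain $\beta$. So
$I=I_\lambda$.

The element $a$ is a unit of degree one in $\bar A^\tau$, and conjugation by it
acts on $B$ by $f\mapsto a\theta(f)a^{-1}$. The ideal $I_\lambda$ extends as in
(b) exactly when it is stable under this map. For $\tau=\tau_q$, the map sends
$\beta\mapsto q^{-1}\beta$ and $\delta\gamma\mapsto-q\delta\gamma$. For
$\tau=\sigma$, we have $\theta(\beta)=cd^{-1}=\gamma\delta$,
$\theta(\gamma)=\beta\delta$ and $\theta(\delta)=\delta$, so the map sends
$\beta\mapsto\delta\gamma$ and $\delta\gamma\mapsto-\beta$. This proves (b).
\end{proof}

In the two cases of Lemma \ref{small}(b), put
$\mathcal E_\lambda=\bar A^\tau/I_\lambda\bar A$. Its degree one component has
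basis $a,b,c,d$.

\subsection{$U$ simple: arbitrary $\Gamma$}
We determine $\tK$, and then its central grouplike elements.

\begin{proposition}\label{tilde}
Let $K$ be a finite dimensional Hopf quotient of $A^\tau$ over which $U$ is
simple, and let $\tK=A^\tau/J$ and $\Gamma$ be as in Section \ref{secGr}. Then
either $\tK=A_\Gamma^\tau$, or $m=2$, $\Gamma=1$ and $\tK=\mathcal E_\lambda$.
\end{proposition}

\begin{proof}
Let $e_g$, for $g\in\Gamma$, be the primitive idempotents of the central Hopf
subalgebra $\cO(\Gamma)$ of $\tK_0$. Put $\bar K=\tK/(1-e_1)\tK$. This is a
graded Hopf quotient of $\bar A^\tau$, and $\dim\tK_0=|\Gamma|\dim\bar K_0$ by
Nichols--Zoeller.

\smallskip
\emph{Step 1: $U$ is a simple $\bar K$-comodule.} The algebra
$\Lambda=(\tK_1)^*$ is $\Gamma$-graded by $\Lambda_g=(e_g\tK_1)^*$. Its
identity component is $(\bar K_1)^*$, and $U$ is a simple $\Lambda$-module. For
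an algebra graded by a finite group, the Jacobson radical of the identity
component lies in that of the whole algebra \cite[Section 4]{CM}. So $U$ is a
semisimple $\bar K$-comodule.

If it is not simple, then $\bar K$ is a group algebra. Its degree zero part
$e_1\tK_0$ is then a semisimple direct factor of $\tK_0$ on which the counit is
nonzero. By Maschke's theorem, $\tK_0$ is semisimple. So is the strongly
$\mathbb Z/n$-graded algebra $K$. This contradicts $S^2(b)=\xi b\ne b$.

It follows that the $\Lambda_1$-bimodule $\End_k(U)$ is simple. The image of
$\Lambda_g$ in it is nonzero, since $X$ is invertible and so $e_gX\ne0$. Hence
$\Lambda_g$ maps onto $\End_k(U)$, which means that
\begin{equation}\label{indep}\tag{E5.3}
e_ga,\ e_gb,\ e_gc,\ e_gd\quad\text{are linearly independent for all }
g\in\Gamma.
\end{equation}

\smallskip
\emph{Step 2.} By Step 1, the kernel of $B\to\bar K_0$ contains neither $\beta$
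nor $\gamma$. If it is zero, then $\dim\tK_0=m^3|\Gamma|$, and
$\tK=A_\Gamma^\tau$ by \eqref{dimA}. Otherwise $m=2$ and
$\bar K=\mathcal E_\lambda$ by Lemma \ref{small}. It remains to show that
$\Gamma=1$ in this case.

\smallskip
\emph{Step 3.} As $J$ is graded, it is also a right ideal of the untwisted
algebra $A$. For $g\in\hG\cap SL_2(k)$, let $\mathfrak m_g\subset L$ be the
maximal ideal of $g$. Consider the right $A$-module
$Q_g=A/(J+\mathfrak m_gA)$, and write $[x]_g$ for the class of $x\in A$. On
$Q_g$, the element $x_{ij}^2$ acts as $g_{ij}$, and $D^2$ acts as $1$. Let
$\bar g\in\Gamma$ be the image of $g$. We have
$e_{\bar g}\cO(\hG)=k[s^{\pm1}]$, with $s$ of degree two and $s(g)=1$, and
$Q_g$ is the quotient of $e_{\bar g}\tK$ by the image of $s-1$. So
$e_{\bar g}\tK_1$ embeds in $Q_g$, and every $[x_{ij}]_g$ is nonzero by
\eqref{indep}.

Put $h=g^{-1}$. The coproduct induces a map $Q_1\to Q_g\otimes Q_h$. Apply it
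to the relation $[b]_1=\lambda[Dc]_1$, and separate the eigenspaces of
$S^2\otimes\mathrm{id}$, as in \cite[Section 6.3]{CKWZ}. We get
\[
[a]_g\otimes[b]_h=\lambda[Dd]_g\otimes[Dc]_h,\qquad
[b]_g\otimes[d]_h=\lambda[Dc]_g\otimes[Da]_h.
\]
By the first equation, there is $\mu\in k^\times$ with $[a]_g=\mu[Dd]_g$ and
$\lambda[Dc]_h=\mu[b]_h$. The second equation, with $g$ and $h$ exchanged, now
gives $[d]_g=\mu[Da]_g$. Multiplying this by $D$ yields $[a]_g=\mu^2[a]_g$, so
$\mu=\pm1$.

Finally, multiply $[a]_g=\mu[Dd]_g$ on the right by $a$, multiply
$[d]_g=\mu[Da]_g$ on the right by $d$, and add. Since $ad+da=2D$ when $\xi=-1$,
we obtain $(\tr g)[1]_g=2\mu[1]_g$. An element of finite order in $SL_2(k)$
with trace $\pm2$ is $\pm1$. Hence $\Gamma=1$.
\end{proof}

\begin{lemma}\label{grouplike}
Let $\tK$ be $A_\Gamma^\tau$, or $\mathcal E_\lambda$ with $\Gamma=1$. Every
grouplike element of $\tK$ is uniquely of the form $z=D^j\chi$, where
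$0\le j<m$ and $\chi\in\cO(\hG)$ is a character. It has degree
$n=2j+m\deg\chi$. It is central if and only if $T^j\tau^n$ is a scalar and
$\theta(\chi)=\chi$.
\end{lemma}

\begin{proof}
Let $z\in A_\Gamma$ be grouplike, with image $\bar z\in\bar A$. The quotient
$\bar A/(b,c)$ is the group algebra of
$\langle a,d\mid ad=da,\ a^m=d^m\rangle$. After multiplying $z$ by a power of
$D$, we may assume that its image there is some $a^i$. The pointed Hopf
algebras $\bar A/(b)$ and $\bar A/(c)$ have this same group of grouplike
elements. Hence $\phi(\bar z)=a^i\otimes a^i=\phi(a^i)$, and $\bar z=a^i$.

Now $a^m$ is grouplike in $\bar A$, whereas for $0<s<m$ the expansion of
$\Delta(a^s)$ contains the nonzero term $b^s\otimes c^s$. So $m\mid i$, and $z$
maps to $1$ in $A/L^+A$. As $A_\Gamma$ is free over $\cO(\hG)$, the
coinvariants of $A_\Gamma\to A/L^+A$ are $\cO(\hG)$ \cite[3.4.3]{Mo}. Thus
$z\in\cO(\hG)$. Moreover $D^m\in\cO(\hG)$, and passing to $\bar A/(b,c)$ shows
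that $D^j\notin\cO(\hG)$ for $0<j<m$. This proves the first claim for
$A_\Gamma^\tau$.

In $\mathcal E_\lambda$, multiplication by $a^2$ is a coalgebra automorphism
that raises degrees by two. The degree one component is a matrix coalgebra, and
the grouplike elements of degree zero are $1$ and $\delta$. So the first claim
holds here as well.

Put $W=T^j\tau^n$. Then $z*X=\chi\,W^{-1}XW\,D^j$ and
$X*z=\theta(\chi)XD^j$. In $\bar A$ and in $\mathcal E_\lambda$, the characters
$\chi$ and $\theta(\chi)$ have the same image, and the entries of $X*z$ are
linearly independent. So centrality forces $W$ to be a scalar. Given this, $z$
is central if and only if $\theta(\chi)=\chi$, because $X$ is invertible.
\end{proof}

\begin{theorem}\label{thmC}
Up to a change of basis, the actions with $H$ non-semisimple and
$U\cong U^{**}$ simple are exactly those given by the coactions on $R=P^\tau$
of the following Hopf algebras, where $(\Gamma,\chi,j)$ is a
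$(\tau,\xi)$-datum.
\begin{itemize}
\item Types {\rm(c1), (c2)}: $K=A_\Gamma^\tau/(D^j\chi-1)$, of dimension
$nm^3|\Gamma|$.
\item Types {\rm(c3), (c4)}: $K=\mathcal E_\lambda/(D^j\chi-1)$, of dimension
$4n$. Here $\xi=-1$, $\Gamma=1$, and $(\tau,\lambda)$ is as in Lemma
{\rm\ref{small}(b)}.
\end{itemize}
For fixed $(\tau,\xi)$, different parameters give different actions.
\end{theorem}

\begin{proof}
By Propositions \ref{quot}(b), \ref{graded} and \ref{tilde} and Lemma
\ref{grouplike}, every such action is on the list, and for fixed $(\tau,\xi)$
it appears once. Conversely, for each $K$ on the list, $\tK_1$ embeds in $K$.
So $a,b,c,d$ are linearly independent and $U$ is simple. The equation
$S^2(X)=T^{-1}XT\ne X$ shows that $U\cong U^{**}$ and that $H$ is not
semisimple.
\end{proof}

Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} together prove Theorem
\ref{main}.

\begin{remark}\label{sharp}
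For $\tau=\tau_q$ and $\xi=q^2$ we have $A^\tau/(D-1)=\cO_q(SL_2)$. When $q$
has even order, \cite[Theorem 6.2(c3)]{CKWZ} describes $K$ as an extension
involving a finite group $\Gamma\le PGL_2(k)$. Lemma \ref{Gamma} shows that
$\Gamma$ must be normalized by $\diag(-1,1)$. Proposition \ref{tilde} shows
that the $8$-dimensional quotient allowed there for $q^4=1$ occurs only with
$\Gamma=1$.
\end{remark}

\section{Invariant subrings}\label{secInv}

Let $K=\tK/(z-1)$. By Proposition \ref{graded},
\begin{equation}\label{coinv}\tag{E6.1}
R^H=\bigoplus_{i\ge0}\{f\in P_{in}:\rho(f)=f\otimes z^{*i}
\text{ in }P\otimes\tK\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{inv}(a)]
Let $H$ be semisimple, so that $z=\chi$. We have $\theta(\chi)=\psi\chi$ and
$\theta(\psi)=\psi$, and therefore
\begin{equation}\label{power}\tag{E6.2}
z^{*i}=\chi^i\psi^{n\binom i2}.
\end{equation}
If $\psi=1$ or $n$ is even, then \eqref{coinv} gives $R^H=P^G$ as subspaces of
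$P$. In these cases $\tau^n$ normalizes $G$, by \eqref{cent}. So, after
dividing degrees by $n$, the algebra $R^H$ is the twist of $P^G$ by $\tau^n$.

In case (c), $\theta(z)=z$, so $z^{*i}=D^{ij}\chi^i$. Let
$f=\sum f_{s,l}u^sv^l$ be a nonzero element of the $i$-th summand of
\eqref{coinv}. We claim that $f\in k[u^m,v^m]$. Put
$(l)=1+\xi+\dots+\xi^{l-1}$. In $P\otimes\bar A/(b,c)^2$,
\[
\rho(u^sv^l)=u^sv^l\otimes a^sd^l
+(l)\,u^{s+1}v^{l-1}\otimes a^sbd^{l-1}
+(s)\,u^{s-1}v^{l+1}\otimes a^{s-1}cd^l.
\]
The terms of $\rho(f)$ involving $b$ or $c$ must cancel. In types (c1) and
(c2), the basis of $\bar A$ gives $(l)f_{s,l}=(s)f_{s,l}=0$, which proves the
claim. In types (c3) and (c4), $s+l$ is even, and the formula holds in
$P\otimes\mathcal E_\lambda$. If $l$ were the least odd exponent with
$f_{s,l}\ne0$, then the term $u^{s+1}v^{l-1}\otimes a^sbd^{l-1}$ could not
cancel. So the claim holds here too.

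By the quantum binomial theorem, $\rho(u^m)=u^m\otimes a^m+v^m\otimes c^m$ and
$\rho(v^m)=u^m\otimes b^m+v^m\otimes d^m$. Hence $z^{*i}\in\cO(\hG)$, that is,
$i_0\mid i$. So $R^H$ is spanned by the elements of $k[u^m,v^m]$ on which $\hG$
acts by a power of $z^{i_0}=\chi^{i_0}\det^{i_0j/m}$. These are the homogeneous
$G$-invariants. Since $\tau^{[m]}$ normalizes $G$, the algebra $R^H$ is the
twist of $k[u^m,v^m]^G$ by $\tau$.

The criteria now follow from \cite{Zh} and the classical
Shephard--Todd--Chevalley theorem.
\end{proof}

For part (b) we use the noncommutative form of Stanley's theorem
\cite[Section 6]{JZ}, \cite[Section 3]{KKZ1}. It says that if a semisimple Hopf
algebra $H$ acts on a noetherian AS regular PI domain $R$, preserving the
grading, then $R^H$ is AS Gorenstein if and only if its Hilbert series
satisfies $h(t^{-1})=\pm t^\ell h(t)$ for some $\ell$.

\begin{proof}[Proof of Theorem \ref{inv}(b)]
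Here $q$ is a root of unity, so $R$ is PI. Let $G_0=\ker\psi$ be the diagonal
subgroup of $G$, and let $h_0$ be the Hilbert series of $P^{G_0}$. For
$g\in G\setminus G_0$, the square $g^2$ is a scalar in $G$, so $g^{2n}=1$. The
trace of $g$ on $P_{in}$ is therefore $0$ for odd $i$ and $1$ for even $i$. By
\eqref{coinv} and \eqref{power},
\begin{equation}\label{hilb}\tag{E6.3}
2h(t)=h_0(t)+\frac1{1+t^{2n}}.
\end{equation}
The product of $g\in G_0$ with its conjugate by an antidiagonal element is the
scalar $\det g$. So $(\det g)^n=1$. In particular, the order $e$ of the group
$\{\zeta:\diag(\zeta,1)\in G\}$ divides $n$.

Suppose that $h(t^{-1})=\pm t^\ell h(t)$. Molien's formula gives
\[
|G|\,h(t)=(1-t)^{-2}+(e-1)(1-t)^{-1}+O(1)\qquad\text{at }t=1.
\]
So the sign is $+$ and $\ell=2e$. Molien's formula also shows that
$h_0(t^{-1})$, expanded in powers of $t$, counts the $G_0$-invariant monomials
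divisible by $uv$. These lie in $k[u^e,v^e]$, so at most one has degree $2e$.
Compare the coefficients of $t^{2e}$ in
\[
h_0(t^{-1})+\frac{t^{2n}}{1+t^{2n}}=2t^{2e}h(t).
\]
The right side gives $2$, and this forces $e=n$.

Conversely, let $e=n$. Then $P^{G_0}\subseteq k[u^n,v^n]$, and $G_0$ acts on
$u^n,v^n$ through a cyclic subgroup of $SL_2(k)$, say of order $r$. With
$s=t^n$, we have $h_0=(1+s^r)/((1-s^2)(1-s^r))$, and \eqref{hilb} becomes
\[
h=\frac{1+s^{r+2}}{(1-s^4)(1-s^r)}.
\]
This satisfies the functional equation, so $R^H$ is AS Gorenstein. It vanishes
when $s$ is a primitive $(2r+4)$-th root of unity, so it is not the reciprocal
of a polynomial. Hence $R^H$ is not AS regular.
\end{proof}

\section{Questions for further study}\label{secQ}

Hypothesis \ref{hyp2} is not automatic. The Hopf algebra in the next example is
due to Andruskiewitsch and Gra\~na \cite{AG}. It acts by Demazure operators of
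degree zero, similar to those in \cite{BK}.

\begin{example}\label{ex72}
Let $\omega$ be a primitive cube root of unity. For $i\in\mathbb Z/3$, let $s_i$
be the reflection of $k[u,v]$ that exchanges $u$ and $\omega^iv$. These
generate the symmetric group $S_3$. Put
\[
f_i=\frac{u+\omega^iv}{u-\omega^iv},\qquad y_i=f_i\,(1-s_i).
\]
Each $y_i$ is a degree-preserving operator on $k[u,v]$, and
$y_i(pp')=y_i(p)p'+s_i(p)y_i(p')$. We have $s_j(f_i)=-f_{2j-i}$. The $f_i$ are
the roots of $u^3(x-1)^3=v^3(x+1)^3$, so $\sum_if_if_{i+1}=3$. Also
\[
y_iy_{i+1}=f_if_{i+1}(1-s_{i+1})+f_{i-1}f_i(s_i-s_0s_1).
\]
Hence
\begin{gather*}
s_jy_i=-y_{2j-i}s_j,\qquad y_i^2=0,\\
\textstyle\sum_iy_iy_{i+1}=3(1-s_0s_1),\qquad
\sum_iy_{i+1}y_i=3(1-s_1s_0).
\end{gather*}
With $\Delta(y_i)=y_i\otimes1+s_i\otimes y_i$, these relations define a
$72$-dimensional pointed Hopf algebra over $S_3$ \cite{AG}, which therefore
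acts on $k[u,v]$. Let $H$ be its inner faithful quotient. The module $U$ is
already simple over $S_3$. Since $S^2$ fixes $S_3$ and $S^2(y_i)=-y_i$, an
isomorphism $U\cong U^{**}$ would be a scalar and would force $y_iU=0$. But
$y_i(u)=u+\omega^iv$. So $U\not\cong U^{**}$.
\end{example}

By Theorem \ref{main}, the following is all that remains of
\cite[Question 8.3(a)]{CKWZ} for quantum planes.

\begin{question}
Which finite dimensional Hopf algebras act inner faithfully on a quantum plane
with $U$ simple and $U\not\cong U^{**}$? Does this happen on $k_q[u,v]$ for
only finitely many $q$?
\end{question}

Theorem \ref{inv} leaves out the actions of type (b).

\begin{question}
For which liftings in Theorem \ref{thmB} is $R^H$ AS regular, or AS Gorenstein?
\end{question}

\end{document}
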